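\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\let\emptyset\varnothing
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Resolution of the wavefront set without wavelet inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fell, F\"uhr and Voigtlaender proved that the wavefront set of a tempered
distribution can be read off from the decay of its continuous wavelet
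transform, provided that the dual action of the dilation group is microlocally
admissible and has the (weak) cone approximation property. We give a short and
self-contained proof of this theorem, for single as well as multiple wavelets.

The difficult implication leads from coefficient decay to regularity. We reduce
it to one inequality, which bounds the localized Fourier transform at a given
frequency by the wavelet coefficients belonging to a single dilation. The
inequality follows from Taylor's theorem. No inversion formula and no
integration over the group occur. In consequence, the properness and Haar
measure hypotheses of the original theorem are not used, and the wavelet need
not be admissible: it suffices that its Fourier transform does not vanish
identically on any of the relevant dual orbits.
\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords:} wavefront set; continuous wavelet transform;
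dilation group; dual action; shearlets}

\noindent{\small\textbf{AMS Subject Classification:} 42C40; 42C15; 46F12; 35A18}

\section{Introduction}

\subsection{The wavefront set}

H\"ormander's wavefront set \cite{Ho} records where a distribution is singular,
and which directions in frequency are responsible. This paper is about its
description by wavelet coefficients.

We write $B_r(x)$ for the open ball of radius $r$ around $x\in\R^d$.
Neighborhoods of points of the unit sphere $S^{d-1}$ are relatively open subsets
of $S^{d-1}$. For such a set $W$ and $R>0$, put
\[
C(W)=\{r\xi : r>0,\ \xi\in W\},\qquad
C(W,R)=\{\omega\in C(W) : |\omega|>R\}.
\]
The Fourier transform is
$\widehat f(\omega)=\int f(z)e^{-2\pi i\langle z,\omega\rangle}\dd z$. The
notation $A\lesssim B$ means that $A\le CB$ for a constant $C$. This constant may
depend on the fixed data (distribution, wavelet, cutoffs, sets, exponents), but
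never on the running points, frequencies and dilations.

A pair $(x,\xi)\in\R^d\times S^{d-1}$ is a \textbf{regular directed point} of
$u\in\Sch'(\R^d)$ if there are a cutoff $\varphi\in C_c^\infty(\R^d)$ equal to
one near $x$ and a neighborhood $W$ of $\xi$ such that, for every $N\in\N$,
\begin{equation}\label{eq:regular}
|\widehat{\varphi u}(\omega)|\lesssim(1+|\omega|)^{-N}\qquad(\omega\in C(W)).
\end{equation}
The remaining pairs form the \textbf{wavefront set}. The Fourier transform of a
compactly supported distribution is a smooth function of polynomial growth
\cite[Theorem 7.23]{Ru}. In particular, it is enough to check
\eqref{eq:regular} on some $C(W,R)$.

\subsection{Wavelet transforms over general dilation groups}

Let $H$ be a closed subgroup of $\mathrm{GL}(d,\R)$, the \textbf{dilation
group}, and let $\|h\|$ be the euclidean operator norm of a matrix $h$. The
\textbf{wavelet transform} of $u\in\Sch'(\R^d)$ with respect to
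$\psi\in\Sch(\R^d)$ is
\[
W_\psi u(y,h)=\langle u\mid\pi(y,h)\psi\rangle,\qquad
[\pi(y,h)\psi](z)=|\det h|^{-1/2}\,\psi\big(h^{-1}(z-y)\big),
\]
where $\langle u\mid f\rangle=u(\overline f)$. If $u$ has compact support and
$\varphi\in C_c^\infty(\R^d)$, Parseval's formula gives the absolutely
convergent integrals
\begin{align}
W_\psi u(y,h)&=|\det h|^{1/2}\int_{\R^d}\widehat u(\eta)\,
\overline{\widehat\psi(h^T\eta)}\,e^{2\pi i\langle y,\eta\rangle}\dd\eta,
\label{eq:W}\\
\widehat{\varphi u}(\omega)&=\int_{\R^d}\widehat u(\omega-\theta)\,
\widehat\varphi(\theta)\dd\theta .\label{eq:conv}
\end{align}
Thus $H$ acts on frequencies by $\eta\mapsto h^T\eta$, the \textbf{dual action}.

\subsection{Characterizations by coefficient decay}

For $U\subset\R^d$ and $K\subset H$, we say that a function $F$ \textbf{decays
rapidly on $U\times K$} if
\[
\forall N\in\N\ \exists C_N>0\ \forall y\in U\ \forall h\in K:\quad
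|F(y,h)|\le C_N\|h\|^N .
\]
One wants $(x,\xi)$ to be regular exactly when $W_\psi u$ decays rapidly on such
a set, where $U$ is a neighborhood of $x$ and $K$ consists of the fine-scale
dilations oriented near $\xi$.

Results of this kind were obtained for curvelets by Cand\`es and Donoho
\cite{CD}, for shearlets by Kutyniok and Labate \cite{KL} and Grohs \cite{Gr},
and for wavelets built from rotations and scalings by Pilipovi\'c and Vuleti\'c
\cite{PV}. The theorem for general dilation groups is due to Fell, F\"uhr and
Voigtlaender \cite[Theorem 4.6]{FFV}. It was applied to generalized shearlet
groups in \cite{ADDDF}. F\"uhr and Ghandehari \cite{FG} extended it to finite
orders of smoothness, adapting the proof from \cite{FFV} for bandlimited
wavelets. We know of no other proof in this generality.

Most of the work in \cite{FFV} goes into deducing regularity from decay. The
wavelet inversion integral is truncated to $\R^d\times K$. One shows that the
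result is a tempered distribution, that it is the image of $u$ under a Fourier
multiplier, that this multiplier is smooth with polynomially bounded
derivatives, and that the truncated integral is smooth near $x$. Two further
lemmas describe how cutoffs in space and in frequency affect regular directed
points. None of these steps is needed below.

\subsection{Proof strategy: One dilation for each frequency}

To estimate $\widehat{\varphi u}$ at a frequency $\omega$, we pick one dilation
$h$ for which $\widehat\psi(h^T\omega)$ is not small. By \eqref{eq:W}, the
function $W_\psi u(\cdot,h)$ arises from $u$ through a Fourier multiplier, and we
would like to divide by it. Exact division is impossible, since the multiplier
has zeros. For small $\|h\|$, however, the multiplier varies slowly, so its
reciprocal can be replaced by a Taylor polynomial at $\omega$, with an error of
order $\|h\|^N$. A polynomial multiplier is a differential operator and does not
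enlarge the support of $\varphi$. Hence only wavelet coefficients at points of
$\supp\varphi$ enter the estimate.

This device is classical in other settings. Taylor polynomials of a reciprocal
Fourier transform are used in quasi-interpolation in the tradition of Strang and
Fix \cite{SF}, and the construction is a finite-order analogue of an elliptic
parametrix. The closest argument we know for wavefront sets is that of Kato,
Kobayashi and Ito \cite{KKI}, which continues work of Folland \cite{Fo} and
\=Okaji \cite{Ok} on the wave packet transform. They expand the cutoff by
Taylor's formula and iterate the resulting inequality. Expanding the reciprocal
multiplier makes iteration unnecessary.

The framework, the localization lemma, the proof that regularity implies decay,
and the use of cone approximation are taken from \cite{FFV}. We prove all of
these parts again in condensed form. Our contribution is the converse direction,
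through Lemmas \ref{lem:lower} and \ref{lem:key}.

\subsection{Overview}

Section \ref{sec:dual} states the hypotheses and compares them with those of
\cite{FFV}. Section \ref{sec:criteria} contains the single-dilation inequality,
and derives a necessary and a sufficient condition for regularity. In Section
\ref{sec:char} these are combined into the main result, Theorem \ref{thm:main}.

\section{Hypotheses on the dual action}\label{sec:dual}

The following is assumed throughout.

\begin{assumption}\label{ass}
The set $\Orb\subset\R^d\setminus\{0\}$ is open, and it is invariant under $H^T$
and under multiplication by positive scalars.
\end{assumption}

We write $V\Subset\Orb$ if $V$ is a nonempty open set whose closure is a compact
subset of $\Orb$.

\begin{defn}\label{def:K}
For $V\Subset\Orb$, an open set $W\subset S^{d-1}$ and $R>0$, the inner and outer
sets of dilations are
\begin{align*}
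K_i(W,V,R)&=\{h\in H : h^{-T}V\subset C(W,R)\},\\
K_o(W,V,R)&=\{h\in H : h^{-T}V\cap C(W,R)\neq\emptyset\}.
\end{align*}
\end{defn}

We have $K_i\subset K_o$, and both sets grow with the cone $C(W,R)$. Shrinking
$V$ makes $K_o$ smaller and $K_i$ larger. Neither set changes if $W$ is replaced
by $W\cap\Orb$.

\begin{defn}\label{def:scale}
Let $V\Subset\Orb$ and $\xi\in\Orb\cap S^{d-1}$. The \textbf{$V$-scale condition}
holds at $\xi$ if there are a neighborhood $W_0\subset\Orb\cap S^{d-1}$ of $\xi$
and numbers $R_0,\alpha>0$ such that
\[
\|h^{-1}\|\lesssim\|h\|^{-\alpha}\qquad\text{for }h\in K_0:=K_o(W_0,V,R_0).
\]
\end{defn}

This condition passes to every nonempty open subset of $V$. As $|v|$ is bounded
above and away from zero for $v\in V$, it implies
\begin{equation}\label{eq:scale}
\|h\|^{-1}\lesssim|\omega|\lesssim\|h\|^{-\alpha}
\qquad(h\in K_0,\ \omega\in h^{-T}V).
\end{equation}
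For each $h\in K_0$, some such $\omega$ has $|\omega|>R_0$. This gives the first
of the bounds
\begin{equation}\label{eq:bounds}
\|h\|\lesssim1,\qquad
|\det h|^{-1}\le\|h^{-1}\|^d\lesssim\|h\|^{-\alpha d}\qquad(h\in K_0).
\end{equation}
So, on subsets of $K_0$, rapid decay follows from estimates by arbitrarily high
real powers of $\|h\|$.

\begin{defn}\label{def:nondeg}
A function $\psi\in\Sch(\R^d)$ is \textbf{nondegenerate} if for every
$\omega\in\Orb$ there is $h\in H$ with $\widehat\psi(h^T\omega)\neq0$.
\end{defn}

\begin{rem}\label{rem:compare}
The hypotheses of \cite{FFV} imply ours.
\begin{enumerate}[label=(\alph*)]
\item There, $\psi$ is required to be \emph{admissible}, that is,
$\int_H|\widehat\psi(h^T\omega)|^2\dd h=1$ for all $\omega\in\Orb$. Such a $\psi$
is nondegenerate.
\item \emph{$V$-microlocal admissibility in direction $\xi$}
\cite[Definition 2.5]{FFV} is the $V$-scale condition together with the
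integrability of some positive power of $\|h\|$ over $K_0$.
\item Assumption 2.1 of \cite{FFV} asks for an open set $\Orb$ with the same
invariance properties. It also asks for properness of the action on $\Orb$, for
an admissible $\psi$ with $\widehat\psi\in C_c^\infty(\Orb)$, and for a growth
bound on certain Haar measures. These force $0\notin\Orb$. Otherwise
$\Orb=\R^d$, and $H$, being the stabilizer of $0$, is compact by properness. Then
$H^T\supp\widehat\psi$ is bounded, although it contains $\Orb$ by admissibility.
\end{enumerate}
\end{rem}

For bandlimited wavelets, nondegeneracy is automatically uniform.

\begin{lem}\label{lem:lower}
Let $\psi$ be nondegenerate, with $\supp\widehat\psi\subset V\Subset\Orb$. Then
there is $c>0$ such that every $\omega\in\Orb$ admits an $h\in H$ with
$|\widehat\psi(h^T\omega)|>c$.
\end{lem}

\begin{proof}
The sets
$\Omega_c=\bigcup_{h\in H}\{\omega\in\Orb:|\widehat\psi(h^T\omega)|>c\}$ are open
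and $H^T$-invariant, and they increase to $\Orb$ as $c\downarrow0$. One of them
therefore contains the compact set $\supp\widehat\psi$. Since every orbit in
$\Orb$ meets $\supp\widehat\psi$, this $\Omega_c$ equals $\Orb$.
\end{proof}

\section{Decay criteria for regular directed points}\label{sec:criteria}

The first lemma lets us pass to compactly supported distributions; compare
\cite[Lemma 3.4]{FFV}.

\begin{lem}\label{lem:local}
Let $K_0$ be as in Definition \ref{def:scale}, let $u\in\Sch'(\R^d)$ and
$\psi\in\Sch(\R^d)$, and let $\chi\in C_c^\infty(\R^d)$ equal one on
$B_{2\varepsilon}(x)$. Then $W_\psi u-W_\psi(\chi u)$ decays rapidly on
$B_\varepsilon(x)\times K_0$.
\end{lem}

\begin{proof}
By the continuity of $u$ and the product rule, there is $M\in\N$ with
\[
|\langle(1-\chi)u\mid f\rangle|\lesssim
\max_{|\beta|\le M}\ \sup_{|z-x|\ge2\varepsilon}(1+|z|)^M|\partial^\beta f(z)|
\]
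uniformly in $f\in\Sch(\R^d)$. Take $f=\pi(y,h)\psi$ with
$y\in B_\varepsilon(x)$ and $h\in K_0$. If $|z-x|\ge2\varepsilon$, then
$1+|z|\lesssim|z-y|\le\|h\|\,|h^{-1}(z-y)|$. For these $z$, all $|\beta|\le M$
and any $N\ge M$, the chain rule, the scale condition and \eqref{eq:bounds} give
\begin{align*}
|\partial^\beta f(z)|
&\lesssim|\det h|^{-1/2}(1+\|h^{-1}\|)^M\,|h^{-1}(z-y)|^{-N}\\
&\lesssim\|h\|^{N-\alpha(M+d/2)}(1+|z|)^{-N}.
\end{align*}
Hence $|\langle(1-\chi)u\mid f\rangle|\lesssim\|h\|^{N-\alpha(M+d/2)}$ for all
$N\ge M$.
\end{proof}

The next lemma takes the place of wavelet inversion. It concerns individual
matrices and does not involve the group.

\begin{lem}\label{lem:key}
Let $u$ be a compactly supported distribution with
$|\widehat u(\eta)|\lesssim(1+|\eta|)^M$, where $M\ge0$. Fix
$\psi\in\Sch(\R^d)$, $\varphi\in C_c^\infty(\R^d)$, $N\in\N$ and $b,c>0$. Then
\begin{equation}\label{eq:key}
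|\widehat{\varphi u}(\omega)|\lesssim
|\det h|^{-1/2}\sup_{y\in\supp\varphi}|W_\psi u(y,h)|+(1+|\omega|)^M\|h\|^N
\end{equation}
for all $\omega\in\R^d$ and $h\in\mathrm{GL}(d,\R)$ with $\|h\|\le b$ and
$|\widehat\psi(h^T\omega)|\ge c$.
\end{lem}

\begin{proof}
Put $m=\overline{\widehat\psi}$ and $v=h^T\omega$, so that $v$ lies in the
compact set $Q=\{|m|\ge c\}$. Let $p$ be the Taylor polynomial of order $N-1$ of
$\theta\mapsto1/m(v-\theta)$ at $\theta=0$. Its coefficients are continuous
functions of $v\in Q$, hence bounded. The derivatives of order less than $N$ of
$\theta\mapsto1-p(\theta)m(v-\theta)$ vanish at $0$. Those of order $N$ are
bounded on $\R^d$, uniformly in $v\in Q$, because $m$ is a Schwartz function.
Taylor's theorem yields
\begin{equation}\label{eq:taylor}
|1-p(\theta)\,m(v-\theta)|\lesssim|\theta|^N\qquad(\theta\in\R^d,\ v\in Q).
\end{equation}

Define $g$ by $\widehat g(\theta)=p(h^T\theta)\,\widehat\varphi(\theta)$. Since
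$\|h\|\le b$, this function is a linear combination, with bounded coefficients,
of the derivatives of $\varphi$ of order less than $N$. Thus
$\supp g\subset\supp\varphi$ and $\|g\|_{L^1}\lesssim1$. Consequently,
\[
I:=|\det h|^{-1/2}\int_{\R^d}W_\psi u(y,h)\,g(y)\,
e^{-2\pi i\langle y,\omega\rangle}\dd y
\]
is bounded by a constant times the first term on the right of \eqref{eq:key}.
Inserting \eqref{eq:W}, applying Fubini's theorem and substituting
$\eta=\omega-\theta$, we find
\[
I=\int_{\R^d}\widehat u(\omega-\theta)\,m(v-h^T\theta)\,p(h^T\theta)\,
\widehat\varphi(\theta)\dd\theta .
\]
Subtract this from \eqref{eq:conv} and use \eqref{eq:taylor} at the point
$h^T\theta$:
\[
|\widehat{\varphi u}(\omega)-I|\lesssim
(1+|\omega|)^M\|h\|^N\int_{\R^d}(1+|\theta|)^{M+N}|\widehat\varphi(\theta)|\dd\theta .
\]
The last integral is finite, which proves \eqref{eq:key}.
\end{proof}

We obtain the following criteria, which contain \cite[Theorem 3.5]{FFV}.

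\begin{thm}\label{thm:criteria}
Suppose that the $V$-scale condition holds at $\xi\in\Orb\cap S^{d-1}$. Let
$u\in\Sch'(\R^d)$ and $x\in\R^d$.
\begin{enumerate}[label=(\alph*)]
\item If $(x,\xi)$ is a regular directed point of $u$, there are neighborhoods
$U$ of $x$ and $W$ of $\xi$, and $R>0$, with the following property. For every
nonzero $\psi\in\Sch(\R^d)$ with $\supp\widehat\psi\subset V$, the transform
$W_\psi u$ decays rapidly on $U\times K_i(W,V_\psi,R)$, where
$V_\psi=\{\widehat\psi\neq0\}$. In particular, it decays rapidly on
$U\times K_i(W,V,R)$.
\item Let $\psi$ be nondegenerate, with $\supp\widehat\psi\subset V$. If
$W_\psi u$ decays rapidly on $U\times K_o(W,V,R)$ for some neighborhoods $U$ of
$x$ and $W$ of $\xi$ and some $R>0$, then $(x,\xi)$ is a regular directed point
of $u$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W_0,R_0,\alpha,K_0$ be as in Definition \ref{def:scale}.

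(a) Choose $\varphi$ and $W\subset W_0$ as in \eqref{eq:regular}, with
$\varphi=1$ on $B_{2\varepsilon}(x)$. Put $U=B_\varepsilon(x)$ and $R=R_0$. These
choices do not involve $\psi$. Let $h\in K_i(W,V_\psi,R)\subset K_0$. If
$\widehat\psi(h^T\eta)\neq0$, then $\eta\in h^{-T}V_\psi\subset C(W)$, so that
$|\widehat{\varphi u}(\eta)|\lesssim|\eta|^{-N}\lesssim\|h\|^N$ by
\eqref{eq:regular} and \eqref{eq:scale}. Now \eqref{eq:W} and \eqref{eq:bounds}
give, for every $N$,
\[
|W_\psi(\varphi u)(y,h)|\lesssim|\det h|^{-1/2}\,\|\widehat\psi\|_{L^1}\|h\|^N
\lesssim\|h\|^{N-\alpha d/2}.
\]
By Lemma \ref{lem:local}, $W_\psi u$ decays rapidly on
$U\times K_i(W,V_\psi,R)$ as well.

(b) We may assume $W\subset W_0$, $R\ge R_0$ and $U=B_\varepsilon(x)$. Choose
$\chi\in C_c^\infty(\R^d)$ equal to one on $B_{2\varepsilon}(x)$, and
$\varphi\in C_c^\infty(U)$ equal to one near $x$. Replacing $u$ by $\chi u$ does
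not change $\varphi u$, and it preserves the assumed decay by Lemma
\ref{lem:local}. So we may suppose that $u$ has compact support, with
$|\widehat u(\eta)|\lesssim(1+|\eta|)^M$ for some $M\ge0$.

Given $\omega\in C(W,R)\subset\Orb$, Lemma \ref{lem:lower} supplies $h\in H$ with
$|\widehat\psi(h^T\omega)|>c$. Then $\omega\in h^{-T}V$, and therefore
$h\in K_o(W,V,R)\subset K_0$. By \eqref{eq:bounds}, Lemma \ref{lem:key} applies,
and \eqref{eq:scale} gives $\|h\|\lesssim|\omega|^{-1/\alpha}$. For every integer
$N\ge\alpha d/2$ we conclude that
\[
|\widehat{\varphi u}(\omega)|\lesssim\|h\|^{N-\alpha d/2}+(1+|\omega|)^M\|h\|^N
\lesssim|\omega|^{d/2-N/\alpha}+|\omega|^{M-N/\alpha}.
\]
As $N$ is arbitrarily large, \eqref{eq:regular} holds on $C(W,R)$.
\end{proof}

\section{The characterization of regular directed points}\label{sec:char}

The two halves of Theorem \ref{thm:criteria} refer to $K_i$ and $K_o$,
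respectively. The following property from \cite[Definition 4.1]{FFV} links them.

\begin{defn}\label{def:cone}
Let $\xi\in\Orb\cap S^{d-1}$, and let $\mathcal V=(V_n)_{n\in\N}$ be a
nonincreasing sequence of sets $V_n\Subset\Orb$. The \textbf{weak
$\mathcal V$-cone approximation property} holds at $\xi$ if, given a neighborhood
$W$ of $\xi$ and $R>0$, one can find $k\in\N$, a neighborhood $W'$ of $\xi$ and
$R'>0$ with
\[
K_o(W',V_k,R')\subset K_i(W,V_k,R).
\]
For a constant sequence $V_n=V$, this is called the \textbf{$V$-cone
approximation property}.
\end{defn}

We can now state the main theorem. By Remark \ref{rem:compare}, it contains
\cite[Theorem 4.6]{FFV}.

\begin{thm}\label{thm:main}
Let $H$ and $\Orb$ satisfy Assumption \ref{ass}. Let $u\in\Sch'(\R^d)$,
$x\in\R^d$ and $\xi\in\Orb\cap S^{d-1}$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that the weak $\mathcal V$-cone approximation property and, for
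some $n_0\in\N$, the $V_{n_0}$-scale condition hold at $\xi$. For each $n$, let
$\psi_n$ be nondegenerate with $\supp\widehat{\psi_n}\subset V_n$. Then the
following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $(x,\xi)$ is a regular directed point of $u$.
\item There are neighborhoods $U$ of $x$ and $W$ of $\xi$, and $R>0$ and
$n_1\in\N$, such that $W_{\psi_n}u$ decays rapidly on $U\times K_o(W,V_n,R)$ for
\emph{every} $n\ge n_1$.
\item There are neighborhoods $U$ of $x$ and $W$ of $\xi$, and $R>0$, such that
$W_{\psi_n}u$ decays rapidly on $U\times K_o(W,V_n,R)$ for \emph{some}
$n\ge n_0$.
\end{enumerate}
\item Suppose that the $V$-cone approximation property and the $V$-scale
condition hold at $\xi$. Let $\psi$ be nondegenerate with
$\supp\widehat\psi\subset V$. Then $(x,\xi)$ is a regular directed point of $u$
if and only if $W_\psi u$ decays rapidly on $U\times K_o(W,V,R)$ for some
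neighborhoods $U$ of $x$ and $W$ of $\xi$ and some $R>0$.
\end{enumerate}
If the hypotheses of (a) or (b) hold at every $\xi\in\Orb\cap S^{d-1}$, with the
same $\mathcal V$ and $n_0$ or the same $V$, then one sequence $(\psi_n)$ or one
wavelet $\psi$, respectively, characterizes all regular directed points in
$\R^d\times(\Orb\cap S^{d-1})$.
\end{thm}

\begin{proof}
Assume (1). Take $U,W,R$ from Theorem \ref{thm:criteria}(a), applied with
$V=V_{n_0}$, and then $k,W',R'$ from Definition \ref{def:cone}. For
$n\ge n_1:=\max\{n_0,k\}$ we have $\supp\widehat{\psi_n}\subset V_n\subset
V_{n_0}\cap V_k$, and hence
\[
K_o(W',V_n,R')\subset K_o(W',V_k,R')\subset K_i(W,V_k,R)\subset
K_i(W,V_{\psi_n},R).
\]
So (2) holds with $U,W',R'$. Clearly (2) implies (3). For $n\ge n_0$ the
$V_n$-scale condition holds at $\xi$, so (3) implies (1) by Theorem
\ref{thm:criteria}(b).

Part (b) is the case $V_n=V$, $\psi_n=\psi$ of part (a). The last assertion
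follows by applying (a) or (b) in each direction.
\end{proof}

For a transitive action, one direction is enough. This recovers
\cite[Corollaries 4.8 and 4.9]{FFV}; the argument is that of
\cite[Lemmas 2.7 and 4.5]{FFV}.

\begin{cor}\label{cor:orbit}
Suppose that $\Orb$ is a single orbit. Then every nonzero $\psi$ with
$\widehat\psi\in C_c^\infty(\Orb)$ is nondegenerate. If the hypotheses of Theorem
\ref{thm:main}(a) or (b) hold at one $\xi_1\in\Orb\cap S^{d-1}$, they hold at all
$\xi\in\Orb\cap S^{d-1}$.
\end{cor}

\begin{proof}
The first claim is immediate. For the second, call $\Gamma\subset\R^d$ a
\emph{tail at $\xi$} if it contains $C(W,R)$ for some neighborhood $W$ of $\xi$
and some $R>0$. Define $K_i(\Gamma,V)$ and $K_o(\Gamma,V)$ as in Definition
\ref{def:K}, with $\Gamma$ in place of $C(W,R)$. By monotonicity, Definitions
\ref{def:scale} and \ref{def:cone} can equivalently be stated with tails.

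Write $\xi=g^T\xi_1$ with $g\in H$. The map $g^T$ induces a homeomorphism of the
space of rays and distorts lengths by bounded factors. It therefore takes the
tails at $\xi_1$ bijectively to those at $\xi$. Moreover,
$K_{i/o}(g^T\Gamma,V)=g^{-1}K_{i/o}(\Gamma,V)$. Left multiplication by $g^{-1}$
preserves inclusions and changes $\|h\|$ and $\|h^{-1}\|$ only by bounded
factors, so both conditions carry over from $\xi_1$ to $\xi$.
\end{proof}

\section*{Concluding remarks}

The proof of Theorem \ref{thm:criteria}(b) uses less than its hypothesis
provides. First, decay is needed only at the dilations that were selected. If
$\Lambda\subset H$ satisfies
\[
\inf_{\omega\in C(W,R)}\ \sup_{h\in\Lambda}|\widehat\psi(h^T\omega)|>0,
\]
then rapid decay on $U\times(\Lambda\cap K_o(W,V,R))$ suffices. The set $\Lambda$
may be discrete.

Second, suppose that $|W_\psi u(y,h)|\lesssim\|h\|^s$ on $U\times K_o(W,V,R)$ for
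just one exponent $s\ge\alpha d/2$. The error terms in Lemmas \ref{lem:local} and
\ref{lem:key} are of arbitrarily high order, so the same proof gives
$|\widehat{\varphi u}(\omega)|\lesssim|\omega|^{d/2-s/\alpha}$ for large $\omega$
in a cone around $\xi$. This is a finite-order statement of the kind studied in
\cite{FG}.

\end{document}
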